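\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[skip=10pt plus1pt, indent=20pt]{parskip}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\PG}{{\rm PG}}
\newcommand{\F}{\mathbb F}

\title{Short proofs for line-parallelisms of $\text{PG}(n,2)$ from Preparata-like codes and crooked functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{center}
\section*{Abstract}
\end{center}
Heering and Taranchuk proved that the binary linear Hamming code is a disjoint union of translates of any Preparata-like code that it contains. They also attached a line-parallelism of $\PG(n,2)$ to each crooked function, and showed for $n>3$ that two quadratic crooked functions give equivalent parallelisms exactly when they are affine equivalent. We give simpler proofs of all three results, using only the definitions. The largest gain is in the equivalence criterion, whose hard direction follows from looking at the lines through just two points. The restriction $n>3$ turns out to be unnecessary, and a separate argument extends the criterion to all crooked functions.

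\noindent
\textbf{Keywords:} Preparata-like codes, Crooked functions, Line-parallelisms, Equivalence \\
\textbf{MSC (2020):} 51E23, 11T06, 94B25

\section{Introduction}

The points of the projective space $\PG(n,2)$ are the non-zero vectors of $\F_2^{n+1}$, and its lines are the triples of points $\{u,v,u+v\}$. A \textit{spread} is a set of lines covering each point exactly once, and a \textit{parallelism} is a set of spreads containing each line exactly once. Two parallelisms are \textit{equivalent} if a collineation, that is, an invertible linear map of $\F_2^{n+1}$, carries one to the other.

Parallelisms of $\PG(n,2)$ for all odd $n$ go back to Zaitsev, Zinoviev, and Semakov \cite{ZZS} in 1973 and to Baker \cite{Baker} in 1976. They come from partitions of the Hamming code into copies of the Preparata code. In 1983, Baker, van Lint, and Wilson \cite{BVW} obtained such partitions for the generalized Preparata codes. In 2025, Heering and Taranchuk \cite{HT} extended this work with three main results: a partition theorem, an explicit construction, and an equivalence criterion. Below we state each of them and explain what is simpler in our proof.

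\subsection{On Preparata-like and Hamming codes}

The linear Hamming code $H_n$ has length $2^n-1$, size $2^{2^n-n-1}$ and minimum distance $3$. A binary code of this length is \textit{Preparata-like} if it has size $2^{2^n-2n}$ and minimum distance $5$.

\begin{thm}[{\cite[Theorem 1.1]{HT}}]\label{T: partition}
If a Preparata-like code $P_n$ is a subset of the linear Hamming code $H_n$, then $H_n$ is a disjoint union of additive translates of $P_n$.
\end{thm}

The proof in \cite{HT}, modeled on \cite{BVW}, builds translation vectors from the parity-check matrix and computes their mutual distances. It is already short, so our gain here is modest. We partition a coset of $H_n$ instead of $H_n$ itself. This is plain sphere packing, and it needs no coordinates, no construction and no cases. Its first step, that the words outside $H_n$ are those at distance $1$ or $2$ from $P_n$, is known from \cite{ZZS}; we include the count that proves it.

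\subsection{On crooked functions}

Crooked functions are due to Bending and Fon-Der-Flaass \cite{BF}, and van Dam and Fon-Der-Flaass \cite{vDF} used them to build Preparata-like codes. Throughout, \textit{linear} means $\F_2$-linear.

\begin{defn}[\cite{BF}]\label{D: crooked}
A function $f:\F_{2^n}\to\F_{2^n}$ is crooked if
\begin{enumerate}
\item[\rm (C1)] $f(0)=0$,
\item[\rm (C2)] $f(x)+f(y)+f(z)+f(x+y+z)\neq 0$ whenever $x,y,z$ are distinct,
\item[\rm (C3)] $f(x)+f(y)+f(z)+f(x+a)+f(y+a)+f(z+a)\neq 0$ whenever $a\neq 0$.
\end{enumerate}
Crooked functions $f$ and $f'$ are affine equivalent if
\begin{equation}\label{E: affine}
f'(x)=L_1\bigl(f(L_2x+\alpha)+f(\alpha)\bigr)
\end{equation}
for some linear permutations $L_1,L_2$ and some $\alpha\in\F_{2^n}$. They are linearly equivalent if one can take $\alpha=0$.
\end{defn}

Write $B_f(x,y)=f(x)+f(y)+f(x+y)$. A crooked function is \textit{quadratic} if $B_f$ is bilinear. The quadratic crooked functions are the quadratic almost perfect nonlinear (APN) permutations fixing $0$. They include $x^{2^t+1}$ for $n$ odd and $\gcd(t,n)=1$; see \cite{BS, BCL, GK, LK} for further families. We know of no crooked function that is not quadratic.

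\begin{defn}[\cite{HT}]\label{D: coloring}
Take $V=\F_{2^n}\times\F_2$ as the vector space underlying $\PG(n,2)$. The coloring function of a crooked function $f$ is the map $c_f:V\times V\to\F_{2^n}$ given by
$$c_f((x,s),(y,t))=f(x)+f(y)+f(x+y)+f(sy+tx).$$
The color of the line $\{u,v,u+v\}$ is $c_f(u,v)$.
\end{defn}

\begin{thm}[{\cite[Theorem 1.7]{HT}}]\label{T: construction}
For every crooked function $f$ over $\F_{2^n}$, the color classes of $c_f$ form a parallelism $\Pi_f$ of $\PG(n,2)$.
\end{thm}

The proof in \cite{HT} has three cases for the zeros of $c_f$ and four more for pairs of intersecting lines. Ours has two in total. For quadratic $f$, the construction has since been generalized to colorings of higher-dimensional subspaces by Heering, Kaspers, and Taranchuk \cite{HKT}.

The third result has by far the longest proof in \cite{HT}, and we know of no later one. Part 2 is stated there for $n>3$ only.

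\begin{thm}[{\cite[Theorem 1.8]{HT}}]\label{T: equivalence}
Let $n>1$, and let $f$ and $f'$ be crooked functions over $\F_{2^n}$.
\begin{enumerate}
\item Linear equivalence of $f$ and $f'$ implies equivalence of $\Pi_f$ and $\Pi_{f'}$.
\item For quadratic $f$ and $f'$, the parallelisms $\Pi_f$ and $\Pi_{f'}$ are equivalent exactly when $f$ and $f'$ are affine equivalent.
\end{enumerate}
\end{thm}

An equivalence of parallelisms permutes the colors, and the difficulty is to show that this permutation is linear. The route in \cite{HT} is to prove first that the collineation fixes the hyperplane $\F_{2^n}\times\{0\}$. This takes a count of the lines of a spread in a hyperplane, the characterization of crooked functions by their derivatives from \cite{BF}, and a configuration of five lines \cite[Lemmas 2.6 and 5.2--5.4]{HT}. Linearity is then deduced from the lines inside the hyperplane, with one more count \cite[Lemmas 5.5 and 5.6]{HT}.

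We use \textit{all} lines through a point of the hyperplane, including those that leave it. These lines carry every color, and their coloring is still a linear map. Since any two hyperplanes meet, one point then proves linearity, and we never need to know that the hyperplane is fixed.

Section \ref{S: preliminaries} records two formulas for $c_f$. Theorems \ref{T: partition}, \ref{T: construction} and \ref{T: equivalence} are proved in Sections \ref{S: partition}, \ref{S: construction} and \ref{S: equivalence}. Section \ref{S: remarks}, on which nothing else depends, extends the criterion to crooked functions that need not be quadratic.

\section{Preliminaries}\label{S: preliminaries}

Let $f$ be crooked. Setting $x=y=z$ in (C3) shows that $f$ is a permutation, as observed in \cite{BF}. If $n>1$, then $f$ is not linear, by (C2).

The first three terms of $c_f(u,v)$ are the values of $f$ at the first coordinates of $u$, $v$ and $u+v$. The argument of the fourth is an alternating bilinear function of $u$ and $v$. Hence $c_f(u,v)=c_f(v,u)=c_f(u,u+v)$, and the color of a line is well defined. Also $c_f(u,u)=c_f(u,0)=0$.

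Let $\HH$ be the hyperplane $\F_{2^n}\times\{0\}$. Substituting $t=0$ and $t=1$ in Definition \ref{D: coloring} verifies the formulas
\begin{align}
c_f((a,0),(y,t))&=B_f(a,y)+tf(a), \label{E: on}\\
c_f((a,1),(y,t))&=f\bigl((y+ta)+a\bigr)+f(a). \label{E: off}
\end{align}
Thus, for quadratic $f$, the map $c_f(p,\cdot)$ is linear on all of $V$ when $p\in\HH$, and it is a shifted copy of $f$ when $p\notin\HH$.

\section{Partitioning the Hamming code}\label{S: partition}

\noindent
\textbf{Theorem \ref{T: partition}.} \emph{If a Preparata-like code $P_n$ is a subset of the linear Hamming code $H_n$, then $H_n$ is a disjoint union of additive translates of $P_n$.}

\begin{proof}
Consider the translates $P_n+e$, where $e$ runs over the $(2^n-1)2^{n-1}$ words of weight $1$ or $2$. They are pairwise disjoint because $P_n$ has minimum distance $5$, and they miss $H_n$ because $H_n\supseteq P_n$ has minimum distance $3$. Together they contain $(2^n-1)2^{n-1}|P_n|=(2^n-1)|H_n|$ words, so they partition the complement of $H_n$. Each of them lies in a single coset of $H_n$. Hence any coset $H_n+u\neq H_n$ is partitioned by the translates it contains, and adding $u$ gives a partition of $H_n$.
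\end{proof}

\noindent\textbf{Remark}: Choosing $u$ of weight $1$ recovers the partition in \cite{HT}.

\section{The construction}\label{S: construction}

\noindent
\textbf{Theorem \ref{T: construction}.} \emph{For every crooked function $f$ over $\F_{2^n}$, the color classes of $c_f$ form a parallelism $\Pi_f$ of $\PG(n,2)$.}

\begin{proof}
Fix a point $p$. The map $c_f(p,\cdot)$ induces a map $V/\langle p\rangle\to\F_{2^n}$ sending $0$ to $0$, and we claim that the induced map is injective. Suppose that $c_f(p,v)=c_f(p,w)$, where $v=(y,t)$ and $w=(z,s)$.

\underline{Case 1:} $p=(a,1)$.\\
As $f$ is a permutation, \eqref{E: off} gives $y+ta=z+sa$. This says that $v+w=(s+t)p$.

\underline{Case 2:} $p=(a,0)$ with $a\neq0$.\\
Here \eqref{E: on} gives
$$f(y)+f(y+a)+f(z)+f(z+a)=(s+t)f(a).$$
Condition (C3) with $x=0$ forces $s=t$. By (C2), the elements $y$, $y+a$, $z$ are then not distinct, so again $v+w\in\langle p\rangle$.

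Both $V/\langle p\rangle$ and $\F_{2^n}$ have $2^n$ elements, so the induced map is a bijection. The non-zero elements of $V/\langle p\rangle$ correspond to the lines through $p$. Hence no line has color $0$, and every point lies on exactly one line of each non-zero color.
\end{proof}

\section{The equivalence problem}\label{S: equivalence}

The spreads are the color classes. So $\Pi_f$ and $\Pi_{f'}$ are equivalent if and only if there are an invertible linear map $\kappa$ of $V$ and a permutation $\sigma$ of $\F_{2^n}$ fixing $0$ such that
\begin{equation}\label{E: equivalence}
c_{f'}(u,v)=\sigma\bigl(c_f(\kappa u,\kappa v)\bigr)\qquad\text{for all }u,v\in V.
\end{equation}
We begin with the easy direction, which uses the same collineation as \cite[Proposition 5.7]{HT}.

\begin{lem}\label{L: easy}
Let $f$ and $f'$ be crooked functions related by \eqref{E: affine}. Put $\sigma=L_1$ and $\kappa(x,t)=(L_2x+t\alpha,t)$. Then \eqref{E: equivalence} holds if and only if $B_f(\alpha,\cdot)$ is linear.
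\end{lem}

\begin{proof}
It is enough to test \eqref{E: equivalence} on one pair of points of each line. A line not in $\HH$ has two points $(x,1)$ and $(y,1)$. For these, by \eqref{E: off}, both sides equal $L_1(f(L_2x+\alpha)+f(L_2y+\alpha))$.

For lines in $\HH$, put $g=B_f(\alpha,\cdot)$, so that \eqref{E: affine} reads $f'=L_1\circ(f+g)\circ L_2$. At $(x,0)$ and $(y,0)$, the two sides of \eqref{E: equivalence} differ by $L_1(B_g(L_2x,L_2y))$. This vanishes for all $x,y$ exactly when $g$ is linear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T: equivalence}]
The map $B_f(\alpha,\cdot)$ is linear if $\alpha=0$ or if $f$ is quadratic. So Lemma \ref{L: easy} gives part 1 and one direction of part 2. For the other direction, let $f$ and $f'$ be quadratic and assume \eqref{E: equivalence}. We make two choices of $u$.

First, the hyperplanes $\HH$ and $\kappa^{-1}(\HH)$ have a common point $p$, since $n>1$. Put $\lambda(v)=c_f(\kappa p,\kappa v)$. By \eqref{E: on}, both $\lambda$ and $\sigma\circ\lambda=c_{f'}(p,\cdot)$ are linear maps $V\to\F_{2^n}$. Moreover, $\lambda$ is surjective, because each of the $2^n-1$ spreads of $\Pi_f$ has a line through $\kappa p$. Therefore $\sigma$ is linear.

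Second, take $u=(0,1)$ and $v=(x,0)$. By \eqref{E: off}, equation \eqref{E: equivalence} becomes
$$f'(x)=\sigma\bigl(c_f(\kappa(0,1),\kappa(x,0))\bigr).$$
If $\kappa(0,1)$ were in $\HH$, then \eqref{E: on} would make $f'$ linear, which it is not. So $\kappa(0,1)=(\alpha,1)$ for some $\alpha$, and \eqref{E: off} gives
$$f'(x)=\sigma\bigl(f(L_2x+\alpha)+f(\alpha)\bigr),$$
where $L_2$ is the linear map $x\mapsto\kappa(x,0)$ followed by the linear map $(y,t)\mapsto y+t\alpha$. As $f'$ is injective, so is $L_2$. This is \eqref{E: affine} with $L_1=\sigma$.
\end{proof}

\section{Concluding Remarks}\label{S: remarks}

The proof above avoids showing that $\kappa$ fixes $\HH$. That fact also has a short proof, valid for all crooked functions, and it leads to a criterion with no assumption on the degree. The idea is that the coloring outside $\HH$ has the parallelogram property studied by Cameron \cite{Cameron}: if the lines $uv$ and $u'v'$ have the same color, then so do $uv'$ and $u'v$.

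\begin{prop}\label{P: general}
Let $n>1$, and let $f$ and $f'$ be any crooked functions over $\F_{2^n}$. Then $\Pi_f$ and $\Pi_{f'}$ are equivalent if and only if \eqref{E: affine} holds for some linear permutations $L_1,L_2$ and some $\alpha$ such that $B_f(\alpha,\cdot)$ is linear.
\end{prop}

\begin{proof}
The condition is sufficient by Lemma \ref{L: easy}. Conversely, assume \eqref{E: equivalence} and put $\KK=\kappa(\HH)$. Define injective maps $g$ on $V\setminus\HH$ and $h$ on $V\setminus\KK$ by $g(x,1)=f(x)$ and $h(\kappa(x,1))=f'(x)$. By \eqref{E: off} and \eqref{E: equivalence},
$$c_f(u,v)=g(u)+g(v)\quad(u,v\notin\HH),\qquad \sigma(c_f(u,v))=h(u)+h(v)\quad(u,v\notin\KK).$$

Suppose that $\KK\neq\HH$. There are $2^{2n-2}$ pairs $(u,v)$ with $u\in\KK\setminus\HH$ and $v\notin\HH\cup\KK$, but only $2^n-1$ colors. So two distinct such pairs satisfy $c_f(u,v)=c_f(u',v')$, that is, $g(u)+g(v)=g(u')+g(v')$. It follows that $u\neq u'$, that $v\neq v'$, and that $c_f(u,v')=c_f(u',v)$. Computing each of these four colors from the two points of its line outside $\KK$, we get
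\begin{align*}
h(u+v)+h(v)&=h(u'+v')+h(v'),\\
h(u+v')+h(v')&=h(u'+v)+h(v).
\end{align*}
Since $h(v)\neq h(v')$, the second equation gives $u+v'\neq u'+v$. So $u+v$, $u+v'$ and $u'+v$ are distinct, and their sum is $u'+v'$. Adding the two equations now contradicts (C2) for $f'$.

Hence $\kappa(\HH)=\HH$, and $\kappa(x,t)=(L_2x+t\alpha,t)$ for some $\alpha$ and some linear permutation $L_2$. Put $\varphi(x)=f(L_2x+\alpha)+f(\alpha)$. At the points $(x,1)$ and $(y,1)$, equation \eqref{E: equivalence} reads
$$f'(x)+f'(y)=\sigma(\varphi(x)+\varphi(y)).$$
Taking $y=0$ gives $f'=\sigma\circ\varphi$. As $\varphi$ is surjective, the same equation then shows that $\sigma$ is linear. So \eqref{E: affine} holds with $L_1=\sigma$, and $B_f(\alpha,\cdot)$ is linear by Lemma \ref{L: easy}.
\end{proof}

Affine equivalence preserves the property of being quadratic. Thus a non-quadratic crooked function, if one exists, gives a parallelism that is inequivalent to $\Pi_f$ for every quadratic crooked $f$.

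\end{document}
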